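\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\XX}{\mathcal{X}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\title{Finite-time extinction for the wave equation with superlinear damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that a superlinear damping can bring a wave to rest in finite time. If $1<p\leq 2$ and $d\geq 12-2p+2/(p-1)$, then on every bounded domain of $\R^d$ the equation $u_{tt}-\triangle u+|u_t|^{p-1}u_t=0$ has nonzero real solutions of finite energy that vanish identically after a finite time. Hence backward uniqueness fails, and the energy decay rate $t^{-2/(p-1)}$, which in finite dimension is the exact rate of every nonzero solution, is not shared by all nonzero solutions of the partial differential equation. This answers, for these $d$ and $p$, a question of Haraux.

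The result applies to the quadratic damping in dimension $d\geq 10$, and to exponents of the classical range $(d-2)(p-1)\leq 4$ in every dimension $d\geq 17$. The solutions are imploding spherical shells. The proof combines absorption at the focus with an exact control of the outgoing wave by the points where the velocity changes sign.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec1}
Let $\Omega$ be a bounded domain of $\R^d$, let $p>1$, and let $g(v)=|v|^{p-1}v$. We study the real-valued solutions of
\begin{equation}\label{main}
u_{tt}-\triangle u+g(u_t)=0\quad\textrm{in }(0,+\infty)\times\Omega,\qquad u=0\quad\textrm{on }(0,+\infty)\times\partial\Omega .
\end{equation}
Since $g$ is monotone, \eqref{main} generates a contraction semigroup on $H^1_0(\Omega)\times L^2(\Omega)$, whose trajectories are called weak solutions (see \cite{LS,HT}). Their energy
$$
E_u(t)=\frac12\int_\Omega\left(u_t^2+|\nabla u|^2\right)dx
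$$
satisfies $E_u'(t)=-\int_\Omega|u_t|^{p+1}dx$. When $(d-2)(p-1)\leq 4$, one has $E_u(t)\leq C(1+t)^{-2/(p-1)}$ (see \cite{Nakao,HZ}). As $g'(0)=0$, the damping becomes ineffective on small solutions, and one may expect that no nonzero solution decays faster. This is indeed so in finite dimension.

\medskip

The purpose of this paper is to show that it is not so for \eqref{main}.

In Section \ref{sec2}, we construct, in large dimension, nonzero solutions whose energy is zero after a finite time. The construction rests on a controllability property of radial waves, which is stated and proved in Section \ref{sec3}. Open questions are gathered in Section \ref{sec4}.

\section{Extinction in finite time}\label{sec2}
\subsection{Main result}

\paragraph{Assumptions and notations.}
We assume throughout that
\begin{equation}\label{H}
1<p\leq 2,\qquad d\geq 12-2p+\frac{2}{p-1}.
\end{equation}
We set $r=|x|$ and
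$$
n=d-1,\quad \gamma=p-1,\quad \beta=\frac1\gamma,\quad \alpha=\frac n2-\beta,\quad \kappa=(2\alpha)^\beta,\quad \sigma_0=\frac n2+2,\quad \sigma=\sigma_0+\frac14 .
$$
The second condition in \eqref{H} reads $\alpha+p\geq 11/2$. We only use the following consequences:
\begin{equation}\label{H2}
\alpha\geq \tfrac72,\qquad p(\alpha-1)>\tfrac72,\qquad n\geq 9 .
\end{equation}
We write $F\lesssim G$ when $F\leq CG$ with a constant $C$ depending only on $d$ and $p$, and $F\simeq G$ when $F\lesssim G\lesssim F$.

\begin{theorem}\label{thm1}
Assume \eqref{H}, and let $T>0$ be such that $\Omega$ contains the ball $\{|x|\leq T\}$. There exists a nonzero radial weak solution $u$ of \eqref{main}, with $u(0,\cdot)$ Lipschitz and $u_t(0,\cdot)$ bounded, such that
$$
u(t,x)=0\qquad\textrm{whenever}\quad t+|x|\geq T .
$$
In particular, $E_u(0)>0$ and $E_u(t)=0$ for every $t\geq T$.

Moreover, for every $L\in(0,T)$ there exists $L'\in(L,T)$ such that the incoming component $u_t+u_r$ of such a solution can be prescribed, at $t=0$ and for $L<r<L'$, to be any measurable function of $r$ bounded by $L^{-\beta}$.
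\end{theorem}

After a translation, Theorem \ref{thm1} applies to every domain and to every small $T$.

The question comes from the study of optimal decay rates. For ordinary differential systems and for semi-discretized wave equations, the rates given by convexity methods are attained by the nonzero solutions (see \cite{AlabauJDE} and \cite[Remark 4.1]{Haraux}). Alabau-Boussouira, Privat and Tr\'elat \cite{APT} established such upper estimates for a large class of damped equations and, uniformly, for their discretizations, and they expected them to be optimal in infinite dimension. Optimality holds for the string with a boundary damping \cite{VM}. For \eqref{main}, Haraux \cite{Haraux1D} obtained the lower bound $t^{-3/(p-1)}$ for regular solutions in dimension one. In \cite[Problem 4.1]{Haraux} he asked whether some solution has exactly the rate $t^{-2/(p-1)}$ (Question 1), and whether some nonzero solution does not (Question 2). He noted that both questions seemed to be open for every domain and every exponent (see also \cite{HT}). Theorem \ref{thm1} gives a positive answer to Question 2 under \eqref{H}.

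Extinction in finite time is well known for sublinear dampings (see \cite{CG} and the references therein), and for the string with a linear damping whose coefficient is singular like $1/x$ (see \cite{CC,FHS}). We know of no earlier example for the wave equation with a superlinear interior damping. The closest works are those of Joly, M\'etivier and Rauch \cite{JMR} and of Carles and Rauch \cite{CR}. They discovered that, when $\alpha>0$, spherical oscillations and pulses are absorbed at their focus in the limit of vanishing wavelength. This absorption is our starting point. At a positive wavelength it leaves an outgoing remainder, and the whole difficulty is to remove this remainder exactly.

Reversing time in Theorem \ref{thm1} gives the second assertion below.

\begin{corollary}
Under \eqref{H}, the semigroup generated by \eqref{main} is injective at no positive time. Besides, the equation $u_{tt}-\triangle u=|u_t|^{p-1}u_t$ has a nonzero solution in $C^0([0,1];H^1(\R^d))\cap C^1([0,1];L^2(\R^d))$ with zero Cauchy data, supported in $\{|x|\leq t\}$.
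\end{corollary}

\begin{remark}
Consider space discretizations of \eqref{main} that converge in the energy norm. For the initial datum of Theorem \ref{thm1}, the discrete energies at time $T$ tend to $0$. Hence the lower bounds $c(1+t)^{-2/(p-1)}$ of the discrete models are not uniform with respect to the mesh, even for a fixed initial datum.
\end{remark}

\subsection{Examples}
Table \ref{table1} lists some pairs satisfying \eqref{H}. For every $d\geq 17$, the exponent $p=1+4/(d-2)$ and all slightly smaller ones satisfy \eqref{H}. Extinction thus occurs within the range where the classical upper estimate is known.

\begin{table}[h]
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
$g(v)$ & extinction occurs for & $(d-2)(p-1)\leq4$ holds for \\
\hline\hline
$|v|v$ & $d\geq 10$ & $d\leq 6$\\ \hline
$|v|^{1/2}v$ & $d\geq 13$ & $d\leq 10$\\ \hline
$|v|^{1/4}v$ & $d\geq 18$ & $d\leq 18$\\ \hline
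$|v|^{1/k}v$, $k\geq 3$ & $d\geq 2k+10$ & $d\leq 4k+2$\\ \hline
\end{tabular}
\end{center}
\caption{Examples}\label{table1}
\end{table}

\subsection{Proof of Theorem \ref{thm1}}
We view the incoming part of a radial wave as a control and its outgoing part as a state, which we steer to zero. There are four steps, and the last one uses Theorem \ref{thm2} of Section \ref{sec3}.

\paragraph{First step.} \emph{A function space adapted to the damping.}

For functions of one variable, we set $\LL f=-f''$ if $p=2$, and
$$
\LL f(y)=\int_0^{+\infty}\frac{2f(y)-f(y+\tau)-f(y-\tau)}{\tau^{1+p}}\,d\tau\qquad\textrm{if }p<2 .
$$
This is a multiple of $(-\partial_y^2)^{p/2}$, and therefore $\LL g'=c_p\delta_0$ with $c_p\neq0$. Let $\XX$ be the space of compactly supported $C^1$ functions $f$ such that $\LL f'$ is a finite measure, and let $\Vert f\Vert_\XX$ be the total variation of this measure. Outside of the support of $f$, the measure $\LL f'$ has a density $O(\Vert f\Vert_{L^1}\,\mathrm{dist}(\cdot,\mathrm{supp}f)^{-2-p})$. We have
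\begin{equation}\label{repr}
f'=c_p^{-1}\,g'*\LL f',\qquad \Vert f(\cdot/\rho)\Vert_\XX=\rho^{-p}\Vert f\Vert_\XX .
\end{equation}
Thus the elements of $\XX$ are superpositions of translates of $g$.

On $I=[1/2,1]$, we denote by $|f|_0$, $|f|_1$, $|f|_2$ the norms of $C^0(I)$, $C^1(I)$, $W^{2,p}(I)$, and by $|f|_3$ the infimum of the $\XX$-norms of the extensions of $f$ supported in $[0,2]$. We have $|f|_2\lesssim|f|_3\lesssim\Vert f\Vert_{W^{3,1}}$. The first embedding is compact, by \eqref{repr} and because $\Vert g''(\cdot+\tau)-g''\Vert_{L^p(\R)}\to0$ as $\tau\to0$. The norm $|\cdot|_3$ is lower semicontinuous for uniform convergence, so that the norm of an integral is at most the integral of the norms. Next,
\begin{equation}\label{comm}
\Vert\LL(ab)-a\LL b\Vert_{L^1}\lesssim\Vert a\Vert_{W^{2,1}}\Vert b\Vert_{W^{1,1}} .
\end{equation}
Indeed, for $p<2$ the commutator equals $b\LL a-\int_\R(a(\cdot+\tau)-a)(b(\cdot+\tau)-b)|\tau|^{-1-p}d\tau$. It follows that $|\cdot|_3$ is an algebra norm, that it can be localized by partitions of unity, and that $|F(f)|_3\lesssim\Vert F'(f)\Vert_{W^{2,1}}|f|_3$ for $F$ smooth with $F(0)=0$. Finally, smooth changes of variable $\psi$ preserve $\XX$ locally, by \eqref{repr}, since $g(\psi(y)-\psi(z))$ is the product of $g(y-z)$ and of a smooth function.

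We say that a function $z$ on $I$ is \emph{regular} if $\Vert z\Vert_{C^3}\lesssim\inf|z|$. We set $g_\eta=g*\varphi_\eta$, where $\varphi_\eta$ is an even nonnegative mollifier of width $\eta$. The next lemma is an endpoint result of the type studied in \cite{BM,Kateb}.

\begin{lemma}\label{lem1}
In (i) and (iv), the functions are supported in a fixed interval. In (ii) and (iii), $0\leq k\leq3$.
\begin{itemize}
\item[(i)] For $v\in\XX$, we have $\Vert\LL(g_\eta(v)')-g_\eta'(v)\LL v'\Vert_{L^1}\lesssim\Vert v\Vert_{W^{2,p}}^p$, uniformly in $\eta$.
\item[(ii)] $|g(v)|_k\lesssim|v|_k^p$.
\item[(iii)] If $z$ is regular, then $|g(v)-g(z)|_k\lesssim(|v|_k+|z|_k)^\gamma|v-z|_k$. If in addition $|z|_0\simeq1$ and $|v|_3\lesssim1$, then $|g(v)-g(z)-g'(z)(v-z)|_3\lesssim|v-z|_2$.
\item[(iv)] Let $v,z$ be in the unit ball of $\XX$, with $|v-z|\leq|z|/2$. If $z$ has at most one zero in $\mathrm{supp}(v-z)$, and if this zero is simple, then $\Vert g(v)-g(z)\Vert_\XX\lesssim\Vert v-z\Vert_\XX^{\theta_0}$, where $\theta_0>0$ depends only on $p$.
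\end{itemize}
\end{lemma}

\begin{proof}
For $m\geq2$ and $0\leq j<1$, integrating the factor $|v|^{-j}v'$ by parts gives
\begin{equation}\label{ibp}
\int|v'|^m|v|^{-j}\lesssim|v|_1^{m-1-j}\,|v|_2,\qquad\textrm{and in particular}\qquad \big\Vert|v|^{p-2}v'^2\big\Vert_{L^p}^p\lesssim|v|_1^{p^2-1}|v|_2 .
\end{equation}
This proves (ii) for $k\leq2$. To prove (i), we may assume by homogeneity that $\Vert v\Vert_{W^{2,p}}\leq1$. We define $G_\eta(v)$ by
\begin{equation}\label{dec}
\LL(g_\eta(v)')=g_\eta'(v)\LL v'+c_p|v'|^pv'\varphi_\eta(v)+G_\eta(v).
\end{equation}
Integrating $\varphi_\eta(v)v'$ by parts shows that the second term is bounded in $L^1$. If $p=2$, then $G_\eta(v)=-3g_\eta''(v)v'v''$ is bounded in $L^1$ as well. If $p<2$, then, since $\LL g_\eta'=c_p\varphi_\eta$, we have $G_\eta(v)=\int_\R E_\tau|\tau|^{-1-p}d\tau$ with
$$
E_\tau=\big(g_\eta'(v)-g_\eta'(v_\tau)\big)(v_\tau'-v')+\big(g_\eta'(v+\tau v')-g_\eta'(v_\tau)\big)v',\qquad v_\tau=v(\cdot+\tau).
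$$
For $|\tau|\geq1$ we have $\Vert E_\tau\Vert_{L^1}\lesssim|\tau|^\gamma$. For $|\tau|\leq1$, let $\omega(y)$ be the integral of $|v''|$ between $y$ and $y+\tau$. Then $\Vert\omega\Vert_{L^p}\leq|\tau|$, $|v'_\tau-v'|\leq\omega$ and $|v_\tau-v-\tau v'|\leq|\tau|\omega$. Since $|g_\eta''(a)|\lesssim|a|^{\gamma-1}$, we have $|g_\eta'(a)-g_\eta'(b)|\lesssim|a-b|^j|a|^{\gamma-j}$ for $\gamma\leq j\leq1$. We use this with the exponent $\gamma$ where $|v'|\leq2\omega$, and elsewhere with a fixed $j$ such that $p/2<j<\min(1,p^2/(p+1))$. We get
$$
|E_\tau|\lesssim|\tau|^\gamma\omega^p+|\tau|^j\omega^j\left(|v'||v|^{\gamma-j}+|v_\tau'||v_\tau|^{\gamma-j}\right).
$$
The exponent $m=p/(p-j)$ satisfies $m>2$ and $(j-\gamma)m<1$. By the H\"older inequality and \eqref{ibp},
\begin{equation}\label{Etau}
\Vert E_\tau\Vert_{L^1}\lesssim|\tau|^{p+\gamma}+|\tau|^{2j}.
\end{equation}
As $2j>p$, this gives (i). Letting $\eta\to0$, we obtain (ii) for $k=3$.

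In (iii), we normalize $\inf|z|=1$. If the norm of $v-z$ at the right-hand side is not small, both claims follow from (ii). Otherwise they follow from $g(v)=g(z)(1+f)^p$, with $f=(v-z)/z$, by smooth composition.

For (iv), we subtract the identities \eqref{dec} for $v$ and $z$, let $\eta\to0$, and set $e=\Vert v-z\Vert_\XX$. The first terms differ by $O(e^\gamma)$. The difference of the second terms tends weakly to $c_p(g(v'(\xi))-g(z'(\xi)))\delta_\xi$ if there is a common zero $\xi$ in $\mathrm{supp}(v-z)$, and to $0$ otherwise. If $p=2$, the third terms differ in the limit by $O(e)$, because $v$ and $z$ have the same sign. If $p<2$, the two functions $E_\tau$ differ by $O((1+|\tau|)^\gamma e^\gamma)$ in $L^1$. We use this bound for $|\tau|\geq e^{\gamma/4}$, and \eqref{Etau} for smaller $|\tau|$.
\end{proof}

The interval $[\rho/2,\rho]$ is called a \emph{shell}. For a function $f$ of $r$, we set $[f]_{k,\rho}=|f(\rho\,\cdot)|_k$ and $[f]_\rho=[f]_{3,\rho}$.

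\paragraph{Second step.} \emph{Bounds that do not depend on the incoming wave.}

We use the coordinates $s=(t+r)/2$ and $y=(r-t)/2$, so that $r=s+y$. A prime denotes $\partial_y$ at fixed $s$, and we identify functions of $y$ with functions of $r$. For a radial solution, $P=u_t+u_r$, $Q=u_t-u_r$ and $v=u_t=(P+Q)/2$ satisfy
\begin{equation}\label{S}
\partial_sQ=N,\qquad P'=-N,\qquad N=N(P,Q)=\frac{n}{2r}(P-Q)-g(v).
\end{equation}
The second equation is an ordinary differential equation along each incoming ray $\{s=\mathrm{const}\}$. It can be written as
\begin{equation}\label{ray}
2v'+\frac nrv-g(v)=Q'+\frac nrQ .
\end{equation}
When $Q=0$, it has the solutions $v=\pm\kappa r^{-\beta}$.

Let $\ell_0\in(0,1/2)$ be small, depending only on $d$ and $p$. A \emph{datum} on $[0,S]$, with $S\leq1$, is a pair of measurable functions such that $1\leq Y(s)\leq1+\ell_0$ and $|f(s)|\leq2n^\beta(s+Y(s))^{-\beta}$. We solve \eqref{S} for $0\leq s\leq S$ and $-s<y\leq1+2\ell_0$, with
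\begin{equation}\label{BC}
Q(0,\cdot)=0,\qquad P(s,Y(s))=f(s).
\end{equation}

\begin{lemma}\label{lem2}
For every datum, \eqref{S} and \eqref{BC} have a unique solution such that $r^\beta(|P|+|Q|)$ is bounded. It satisfies $r|v|^\gamma\leq3n$ and, for all $s$ and all $\rho\leq s+1+\ell_0$,
\begin{equation}\label{univ}
[P]_\rho+[Q]_\rho+\rho[N]_\rho\lesssim\rho^{-\beta}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\chi(r)=\chi_0(r/\eta)\in[0,1]$ be smooth, equal to $0$ for $r\leq\eta$ and to $1$ for $r\geq2\eta$. We first replace $g$ with $g_\eta$, and the first equation with
$$
\partial_sQ=-\frac nrQ+\chi\left(\frac nrv-g_\eta(v)\right).
$$
Set $V=\frac43n^\beta$, $B=V^p/(n-\beta)-V$ and $A=2V+B$. Since $\frac43\ln\frac43>1/e\geq p^{-p\beta}$, we have $V^p-nV\geq\gamma(n/p)^{p\beta}=\max_{z\geq0}(nz-g(z))$. Hence
$$
n(V+B)-V^p<\beta A,\qquad \max_{z\geq-V}(nz-g(z))=V^p-nV<(n-\beta)B .
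$$
Consider the rectangle $|r^\beta P|\leq A$, $|r^\beta Q|\leq B$, and take $\eta$ small. The first inequality gives $-\partial_y(r^\beta P)<0$ on the side $r^\beta P=A$, and the second one gives $\partial_s(r^\beta Q)<0$ on the side $r^\beta Q=B$. The other two sides are symmetric. For $y\geq Y(s)$, the function $|r^\beta P|$ starts at most at $2n^\beta<A$ and varies by $O(\ell_0)$. Thus, if we truncate the nonlinearity outside of the rectangle and solve by successive approximations, the solution stays in the rectangle. It is smooth in $y$, and $Q=0$ for $r\leq\eta$. Moreover,
$$
r|v|^\gamma\leq(V+B)^\gamma=(4/3)^{p\gamma}(1-\beta/n)^{-\gamma}n\leq\tfrac{16}{9}e^{2/n}n\leq3n .
$$

Each derivative $\phi$ of $Q$ considered below vanishes at $s=0$ and near $r=0$, and solves
$$
\partial_s\phi+\Gamma\phi=\Sigma,\qquad \Gamma=\frac nr-\frac\chi2\left(\frac nr-g_\eta'(v)\right)\geq\frac n{2r}.
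$$
Therefore $r^{n/2}|\phi|\leq\int r^{n/2}|\Sigma|\,ds$, where the integral is taken at fixed $y$ over an interval of length at most $r$. Summing over dyadic shells, we obtain the following rule. If the $L^q$ means of $\Sigma$ on the shells are at most $M\rho^{-\beta-1-j}$, with $j<\alpha-1+1/q$, then those of $\phi$ are $O(M\rho^{-\beta-j})$. We apply it three times.

For $\phi=Q'$, we have $\Sigma=O(r^{-\beta-2})$, because $P'=-N$. Hence $Q'=O(r^{-\beta-1})$ and $P''=O(r^{-\beta-2})$.

For $\phi=Q''$, we have $\Sigma=-\chi g_\eta''(v)v'^2+O(r^{-\beta-3})$. Let $M$ be the smallest constant such that the $L^p$ means of $Q''$ are at most $M\rho^{-\beta-2}$. The rule and \eqref{ibp} give $M\lesssim(1+M)^{1/p}$, that is, $M\lesssim1$. Thus, after rescaling a shell to $I$, the functions $v$ and $g_\eta(v)$ are bounded in $W^{2,p}$, and $P$ is bounded in $W^{3,p}$.

Finally we take $\phi=\LL_rQ'$ for $y\leq1+3\ell_0/2$, where $\LL_r$ is $\LL$ with the integral restricted to $\tau\leq\ell_0r/12$ (and $\LL_r=\LL$ if $p=2$). On a rescaled shell, $\LL_r$ differs from $\LL$ composed with a cut-off by an operator bounded on $L^\infty$, and the commutator of $\LL_r$ with $\partial_s$ is bounded on $L^\infty$ too. By \eqref{comm} and Lemma \ref{lem1}(i), the $L^1$ means of $\Sigma$ are $O(\rho^{-\beta-2-p})$. The rule applies because $p+1<\alpha$. It gives $[Q]_\rho\lesssim\rho^{-\beta}$.

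As $\eta\to0$, a subsequence of the functions $Q$ converges locally uniformly, and then $P$ converges on every ray. The limit is a solution, and it satisfies \eqref{univ} by lower semicontinuity and Lemma \ref{lem1}(ii). Two solutions coincide for $y\geq1$ by the Gronwall lemma. Their difference $(\pi,q)$ satisfies $\partial_s(r^nq^2)-\partial_y(r^n\pi^2)\leq0$, since $g$ is increasing, and $r^n(\pi^2+q^2)\to0$ as $r\to0$. Uniqueness follows by integration.
\end{proof}

By uniqueness, continuing a datum does not change the solution already constructed. We will often compare a ray with an explicit one.

\begin{lemma}\label{lem3}
Fix $s$ and $\rho_0\leq\rho_1\leq s+1+\ell_0$. Let $\tilde P,\tilde Q$ be smooth on $[\rho_0/2,\rho_1]$, and assume that $\tilde v=(\tilde P+\tilde Q)/2=O(r^{-\beta})$ is regular on every shell. Set $\pi=P-\tilde P$, $q=Q-\tilde Q$ and $e=\tilde P'+N(\tilde P,\tilde Q)$. Let $M(\rho)=M_1\rho^{-n/2-1}+M_2\rho^{-\sigma}$, with $M_1,M_2\geq0$. If $|\pi(\rho_1)|\leq M(\rho_1)$ and $[q]_\rho+\rho[e]_\rho\leq M(\rho)$ for $\rho_0\leq\rho\leq\rho_1$, then, for these $\rho$,
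$$
[\pi]_\rho+\rho[g(v)-g(\tilde v)]_\rho\lesssim M(\rho).
$$
\end{lemma}

\begin{proof}
We have $\pi'+\frac n{2r}(\pi-q)=g(v)-g(\tilde v)-e$, and $g(v)-g(\tilde v)=\frac b{2r}(\pi+q)$ with $0\leq b\lesssim1$. Integrating towards the axis, we get
\begin{equation}\label{ray0}
r^{n/2}|\pi(r)|\lesssim\rho_1^{n/2}|\pi(\rho_1)|+\int_r^{\rho_1}\rho^{n/2-1}\big(|q|+\rho|e|\big)\,d\rho .
\end{equation}
By the equation and Lemma \ref{lem1}(iii), we have $[\pi]_{k+1,\rho}\lesssim[\pi]_{k,\rho}+[q]_{k,\rho}+\rho[e]_{k,\rho}$ for $k\leq2$. Hence
\begin{equation}\label{ray3}
[\pi]_\rho\lesssim[\pi]_{0,\rho}+[q]_{2,\rho}+\rho[e]_{2,\rho}.
\end{equation}
We conclude with \eqref{ray0}, \eqref{ray3} and Lemma \ref{lem1}(iii).
\end{proof}

For a number $Y\in[1,1+\ell_0]$, the size of the state is measured by
$$
\Vert Q(s)\Vert_{m,Y}=\sup_{0<\rho\leq s+Y}\rho^m[Q(s)]_\rho .
$$

\paragraph{Third step.} \emph{Clearing a neighborhood of the axis.}

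A rapidly alternating incoming wave acts on $Q$ as a linear damping of size $1/r$, and this improves the weight at $r=0$. The passage from one weight to the next follows the idea of the hierarchy of Dafermos and Rodnianski \cite{DR}.

\begin{lemma}\label{lem4}
Let a datum on $[0,s_0]$ be such that $\Vert Q(s_0)\Vert_{\sigma,Y}\leq\varepsilon$, with $\varepsilon>0$, and let $0<\Delta\leq1-s_0$. The datum can be continued in such a way that $\Vert Q(s_0+\Delta)\Vert_{\sigma_0,Y}\lesssim\Delta^{-1/2}\varepsilon$.
\end{lemma}

\begin{proof}
Choose $\varsigma(s)=\pm1$ such that $\phi(s)=\int_{s_0}^s\varsigma$ satisfies $|\phi|\leq\varepsilon$. Set $\bar v=\varsigma\kappa r^{-\beta}$, and prescribe $P=2\bar v$ at $y=Y$. This is a datum, because $\kappa<n^\beta$. The functions $\pi=P-2\bar v$ and $q=Q-2\beta\kappa\phi\,r^{-\beta-1}$ are such that both $\partial_sq$ and $-\pi'$ are equal to
$$
\frac1{2r}\big(n(\pi-q)-b(\pi+q)\big)+O(\varepsilon r^{-\beta-2}),\qquad b=r\,\frac{g(v)-g(\bar v)}{v-\bar v}.
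$$
For $p\leq2$, this difference quotient of $g$ lies between $\frac34|\bar v|^\gamma$ and $|v|^\gamma+|\bar v|^\gamma$. Hence $21/4\leq b\leq4n$, by \eqref{H2} and Lemma \ref{lem2}. For $j\in\{3,4\}$, leaving aside the error terms, we find
\begin{multline*}
(n+4)\,\partial_s(r^{n+j}q^2)-(n-4)\,\partial_y(r^{n+j}\pi^2)\\
=-r^{n+j-1}\Big((n+4)(b-j)q^2+2n(b-4)q\pi+(n-4)(b+j)\pi^2\Big).
\end{multline*}
The determinant of this quadratic form is at least $8(b-4)(n^2-2b-8)$. Since $n\geq9$, the form is uniformly positive definite. We integrate over $-s<y<Y$ and absorb the errors by the Young inequality. For $\mathcal E_j=\int r^{n+j}q^2dy$, this gives
$$
\frac{d}{ds}\mathcal E_j+c\,\mathcal E_{j-1}\leq C\varepsilon^2,\qquad j=3,4,
$$
with $c>0$. As $\mathcal E_4(s_0)\lesssim\varepsilon^2$, we get $\mathcal E_4(s)+\int_{s_0}^s\mathcal E_3\lesssim\varepsilon^2$, and then $\mathcal E_3(s)\lesssim\varepsilon^2/(s-s_0)$. Therefore the $L^2$ mean of $q(s)$ on a shell is $O(\varepsilon M(s,\rho))$, where
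$$
M(s,\rho)=\rho^{-\sigma_0}(\rho+s-s_0)^{-1/2}.
$$

Let $K$ be the supremum of $[q(s)]_\rho/M(s,\rho)$, which is finite by \eqref{univ}. It remains to show that $K\lesssim\varepsilon$. By the compact embedding of the first step, $[q]_{2,\rho}\leq(\eta K+C_\eta\varepsilon)M$ for every $\eta>0$. By \eqref{ray0} and \eqref{ray3}, applied with $(\tilde P,\tilde Q)=(2\bar v,0)$, we have $[\pi]_\rho\lesssim\varepsilon M+[q]_{2,\rho}$. Now $g'(\bar v)=2p\alpha/r$, so that, with $m=n/2+p\alpha$,
$$
\partial_sq+\frac mrq=\Sigma,\qquad\Sigma=\Big(\frac n2-p\alpha\Big)\frac\pi r-\big(g(v)-g(\bar v)-g'(\bar v)(v-\bar v)\big)+\mathrm{const}\cdot\phi\,r^{-\beta-2}.
$$
By the second part of Lemma \ref{lem1}(iii), $\rho[\Sigma]_\rho\lesssim(\eta K+C_\eta\varepsilon)M$.

We integrate $\partial_s(r^mq)=r^m\Sigma$ on the interval of values of $y$ which forms the shell of radius $\rho$ at time $s$, all functions being extended by $0$ to $r\leq0$. Only times $s'\geq s-\rho$ and shells of radius $\rho'\leq\rho$ are involved, and for those, $M(s',\rho')\lesssim(\rho/\rho')^{\sigma_0+1/2}M(s,\rho)$. We use a dyadic partition of unity. By \eqref{repr}, measuring a piece of size $\rho'$ at the scale $\rho$ costs a factor $(\rho/\rho')^p$. The resulting series is $\sum(\rho'/\rho)^{m-\sigma_0-3/2-p}$, and its exponent $p(\alpha-1)-7/2$ is positive. The initial term is treated in the same way. We obtain $K\lesssim\eta K+C_\eta\varepsilon$, and we choose $\eta$ small.
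\end{proof}

\paragraph{Fourth step.} \emph{End of the proof.}

By the scaling $u\mapsto L^{1-\beta}u(t/L,x/L)$ we may take $L=1$. We also shift time so that the initial time is $t=-1$, which is the line $y=1+s$.

On a short interval $[0,s_0]$, we take $Y(s)=1+s$ and we let $f$ be the prescribed incoming component, which is bounded by $1$. By \eqref{univ} and $\partial_sQ=N$, we have $[Q(s_0)]_\rho\lesssim\rho^{-\beta}\min(1,s_0/\rho)$. Thus $\Vert Q(s_0)\Vert_{\sigma,Y_0}\leq\varepsilon_0$, with $Y_0=1+\ell_0$ and $\varepsilon_0\simeq s_0$.

Let $\theta$ be the exponent of Theorem \ref{thm2}, and assume that $\Vert Q(s_j)\Vert_{\sigma,Y_j}\leq\varepsilon_j$, with $\varepsilon_j$ small. Lemma \ref{lem4}, with $\Delta=\varepsilon_j^{\theta/2}$, leads to a state such that $\Vert Q\Vert_{\sigma_0,Y_j}\leq\varepsilon_j^{1-\theta/3}$. Theorem \ref{thm2} then yields $s_{j+1}$ and $Y_{j+1}\leq Y_j$ such that
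$$
\Vert Q(s_{j+1})\Vert_{\sigma,Y_{j+1}}\leq\varepsilon_{j+1}:=\varepsilon_j^{1+\theta/3},\qquad s_{j+1}-s_j\leq2\varepsilon_j^{\theta/2},\qquad Y_j-Y_{j+1}\leq\varepsilon_j^{\theta/2}.
$$
If $s_0$ is small enough, the induction never stops, $Y_j\geq1+\ell_0/2$ for all $j$, and $s_j$ increases to some $s_*\leq\min(\ell_0,T-1)/2$. We have defined a datum on $[0,s_*]$. Since $Q$ is continuous, $Q(s_*,y)=0$ for $y\leq1+\ell_0/2$.

We restrict $P$ and $Q$ to $t\geq-1$, and we extend them by $0$ to $s<0$ and to $s>s_*$. As $Q$ vanishes on both interfaces, \eqref{S} holds in the sense of distributions in $\{t>-1,\ r>0\}$. The form $P\,ds-Q\,dy$ is closed. Let $u$ be its primitive that vanishes for $s\geq s_*$. Then $u_t+u_r=P$, $u_t-u_r=Q$, and $u$ solves the damped wave equation for $r>0$. Since $|u_t|+|u_r|\lesssim r^{-\beta}$ with $\beta<d-1$, a cut-off argument shows that the equation holds across $r=0$. Since $2\beta+2<d$, the function $u$ has bounded energy and $g(u_t)$ belongs to $L^\infty_tL^2_x$. By the linear theory, $u$ is continuous in the energy space, and by monotonicity of $g$ it is the weak solution issued from its initial datum. It is nonzero as soon as $f$ is nonzero on $[0,s_0]$. This proves Theorem \ref{thm1}, with $L'=1+2s_0$.

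\section{Cancellation of the outgoing wave}\label{sec3}
\subsection{Main result}
The assumptions and notations are those of Section \ref{sec2}, from which we use only Lemmas \ref{lem1}, \ref{lem2} and \ref{lem3}.

\begin{theorem}\label{thm2}
There exist $\theta\in(0,1)$ and $\varepsilon_*>0$ with the following property. Let $s_0\leq1/2$, let $Y\in[1+\ell_0/2,1+\ell_0]$, and let a datum on $[0,s_0]$ be such that $\Vert Q(s_0)\Vert_{\sigma_0,Y}\leq\varepsilon$, with $0<\varepsilon\leq\varepsilon_*$. The datum can be continued up to some $s_1\leq s_0+\varepsilon^\theta$ in such a way that
$$
\Vert Q(s_1)\Vert_{\sigma,Y-\varepsilon^\theta}\leq\varepsilon^{1+\theta}.
$$
\end{theorem}

\begin{remark}
A ray on which $v$ changes sign at $y=\xi$ adds to $Q$ a multiple of the singularity $g(y-\xi)$, and by \eqref{repr} these singularities generate $\XX$. To be able to place $\xi$ at will, we need a nonzero background. We therefore work around an approximate trajectory going from $Q=0$ back to $Q=0$, as in Coron's return method \cite{Coron}. We call it the carrier.
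\end{remark}

\subsection{Proof of Theorem \ref{thm2}}
We define small parameters $w$, $\delta$ and $\rho_*$ by
$$
\varepsilon=w^{3+p}\delta^D,\qquad\delta=w^\vartheta,\qquad\rho_*=w^{9/10}.
$$
The number $D\geq1$, depending only on $d$ and $p$, is fixed in the fourth step. We write $F\lesssim_\delta G$ for $F\leq C\delta^{-C}G$. The positive constants $C$ and $c$ below do not depend on $\vartheta$. We choose $\vartheta$ small with respect to them, and then $\varepsilon_*$ small.

All data are prescribed at $y=Y$, and the construction lasts less than $65w$. We use the fixed variable $x=s_0+y$, which ranges up to $R=s_0+Y$, and we work in $x\geq\rho_*/2$. There $r=x+O(w)\simeq x$, so that Lemmas \ref{lem2} and \ref{lem3} remain true with shells taken in $x$, as we do until the last lines of the proof. We set $\Vert F\Vert_m=\sup_{\rho_*\leq\rho\leq R}\rho^m[F]_\rho$. We say that $F$ is \emph{negligible} if, for some $c>0$,
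$$
\sup_{\rho_*\leq\rho\leq R-\delta}\rho^\sigma[F]_\rho+[F]_{0,R}\lesssim_\delta w^{3+p+c}.
$$

\paragraph{First step.} \emph{The carrier.}

We look for an approximate solution starting at a time $\bar s$, of the form
$$
\bar Q=\sum_{k=1}^5w^kq_k(\tau)\,r^{-\beta-k},\qquad\bar v=\sum_{k=0}^5w^kv_k(\tau)\,r^{-\beta-k},\qquad\bar P=2\bar v-\bar Q,\qquad\tau=\frac{s-\bar s}{w},
$$
with $v_0=\varsigma(\tau)\kappa$ and $\varsigma(\tau)=\pm1$. At order $k\geq1$ in \eqref{ray}, the coefficient of $v_k$ is $-2(\gamma\alpha+k)\neq0$. This determines $v_k$ as a function of $(\varsigma,q_1,\dots,q_k)$, which is odd with respect to the whole set of these variables. In particular,
\begin{equation}\label{v1}
v_1=-\frac{n-\beta-1}{2(\gamma\alpha+1)}\,q_1 .
\end{equation}
The remaining equation $\partial_sQ+P'=0$ leads us to impose
\begin{equation}\label{qk}
\frac{dq_{k+1}}{d\tau}=2(\beta+k)v_k,\qquad q_{k+1}(0)=0,\qquad0\leq k\leq4 .
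\end{equation}

\begin{lemma}\label{lem5}
There exists $\varsigma:[0,32]\to\{-1,1\}$, equal to $1$ on $[0,1]$, such that $\bar Q=0$ at $\tau=32$. If we prescribe $P=\bar P$ at $y=Y$ on a subinterval $[s',s'']$ of $[\bar s,\bar s+32w]$, then $q=Q-\bar Q$ satisfies
$$
\Vert q(s'')-q(s')\Vert_\sigma\lesssim w^{1/10}\left(\Vert q(s')\Vert_\sigma+w^5\right).
$$
\end{lemma}

\begin{proof}
We use the Prouhet--Thue--Morse words: $W_0=(+)$, and $W_{k+1}$ is $W_k$ followed by $-W_k$. Each letter lasts one unit of $\tau$. If $q_1,\dots,q_k$ return to $0$ after $W_k$, then they take opposite values during $W_k$ and $-W_k$, and so does $v_k$. Hence $q_1,\dots,q_{k+1}$ return to $0$ after $W_{k+1}$. We take $\varsigma=W_5$.

The pair $(\bar P,\bar Q)$ satisfies both equations of \eqref{S} up to errors $e$ such that $\rho[e]_\rho\lesssim w^5\rho^{-\beta-5}\lesssim w^5\rho^{-\sigma}$, since $\sigma-\beta\geq23/4$. By Lemma \ref{lem3}, $\Vert\partial_sq\Vert_{\sigma+1}\lesssim\Vert q\Vert_\sigma+w^5$. As $w/\rho_*=w^{1/10}$, the Gronwall lemma gives the result.
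\end{proof}

\paragraph{Second step.} \emph{Rays on which the velocity changes sign.}

We interrupt the carrier at $\tau=1$, that is, at $s_g=\bar s+w$, during a \emph{gap} of length $\ell\simeq w^3$. In the gap, $\bar Q$ denotes the function of $y$ frozen at time $s_g$. We assume that
\begin{equation}\label{hypgap}
\Vert Q(s_g)-\bar Q\Vert_\sigma\lesssim_\delta w^{3+p}.
\end{equation}
By \eqref{univ}, whatever the datum, $\Vert Q(s)-\bar Q\Vert_\sigma\lesssim w^3$ throughout the gap. Since $q_1(1)=2\beta\kappa$, it follows that
\begin{equation}\label{Qgap}
[Q(s)-Q^\circ]_\rho\lesssim w^2\rho^{-\beta-2}+w^3\rho^{-\sigma},\qquad Q^\circ=2\beta\kappa w\,x^{-\beta-1}.
\end{equation}
If in \eqref{ray} we drop $g$ and replace $(r,Q)$ with $(x,Q^\circ)$, the solutions are
$$
v^\circ_\lambda=hw\,x^{-n/2}(x^a-\lambda),\qquad\lambda\in\R,\qquad a=\alpha-1,\qquad h=\frac{\beta\kappa(n-\beta-1)}{\alpha-1}.
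$$
For $\lambda>0$ we have $g(v^\circ_\lambda)+g(v^\circ_{-\lambda})=(hw)^pK_\lambda$, where
$$
K_\lambda(x)=x^{-pn/2}\big(g(x^a-\lambda)+g(x^a+\lambda)\big).
$$
By Lemma \ref{lem1}(ii) and (iii), $[K_\lambda]_\rho\lesssim\rho^{a-pn/2}(\rho^a+\lambda)^\gamma$. As $pn/2-a=\gamma\alpha+\beta+2\leq\sigma_0$, we get
\begin{equation}\label{Kbound}
\Vert K_\lambda\Vert_{\sigma_0}\lesssim(1+\lambda)^\gamma .
\end{equation}
We set $\Lambda=[\delta^D,\delta^{-D}]$ and $\xi_\lambda=\min(\lambda^{1/a},R)$.

\begin{lemma}\label{lem6}
Let $\lambda\in\Lambda$, and let $v^+$ be the velocity on a ray of the gap such that $v^+(\xi_\lambda)=v^\circ_\lambda(\xi_\lambda)$. Then $|v^+-v^\circ_\lambda|(R)\lesssim_\delta w^p$. If $v^-$ is the velocity on another ray of the gap, with $|v^--v^\circ_{-\lambda}|(R)\lesssim_\delta w^p$, then
$$
F=g(v^+)+g(v^-)-(hw)^pK_\lambda
$$
satisfies $\Vert F\Vert_\sigma\lesssim_\delta w^p$, and $w^3F$ is negligible.
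\end{lemma}

\begin{proof}
Let $x_1=w^{c_1}$, where $c_1>0$ is small and independent of $\vartheta$, and let $x_1/4\leq x_0\leq\delta^D$. On $[x_0,R]$, which contains $\xi_\lambda$, all norms of $v^\circ_{\pm\lambda}$ are $O(x_0^{-C}w)$. By \eqref{Qgap}, the function $\pi=P-(2v^\circ_{\pm\lambda}-Q^\circ)$ solves
$$
\pi'+\frac n{2r}\pi=g(v^\pm)+O(x_0^{-C}w^2),
$$
the error being measured in $[\cdot]_\rho$. We integrate from $\xi_\lambda$ or from $R$, with the factor $r^{n/2}$. A continuity argument bounds $\pi$, and then the equation and Lemma \ref{lem1}(ii) bound its higher norms. We obtain
\begin{equation}\label{outer}
[v^\pm-v^\circ_{\pm\lambda}]_\rho\lesssim_\delta x_0^{-C}w^p,\qquad2x_0\leq\rho\leq R .
\end{equation}
With $x_0=\delta^D/2$, this gives the first assertion, and $[F]_\rho\lesssim_\delta w^p$ for $\rho\geq\delta^D$.

For $x\leq\delta^D$, we compare $v^\pm$ with $\tilde v^\pm=H\mp z$, where
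$$
H=hw\,x^{-\beta-1},\qquad z=hw\lambda\,x^{-n/2}\left(1+\frac{(hw\lambda\,x^{-\alpha})^\gamma}{2\alpha}\right)^{-\beta}.
$$
The function $z$ solves $2z'+\frac nxz=g(z)$. On $[\rho_*/2,\delta^D]$ we have $z\simeq\min(w\lambda x^{-n/2},x^{-\beta})$ and $z\geq2H$, so that $\tilde v^\pm$ is regular on every shell. With $\tilde Q=Q^\circ$, the error in Lemma \ref{lem3} is
$$
e=g(\mp z)-g(H\mp z)+n\Big(\frac1r-\frac1x\Big)(\tilde v^\pm-Q^\circ),\qquad\rho[e]_\rho\lesssim z(\rho)^\gamma w\rho^{-\beta}\lesssim_\delta w^p\rho^{-n/2-1}.
$$
By \eqref{Qgap} and \eqref{outer}, that lemma applies with $\rho_1=\delta^D$, $M_1\lesssim_\delta w^p$ and $M_2\lesssim w^3$. Besides, Lemma \ref{lem1}(iii) gives $[g(z+H)-g(z-H)]_\rho\lesssim_\delta w^p\rho^{-\sigma_0}$. Together with \eqref{Kbound}, this yields
\begin{equation}\label{inner}
\rho^\sigma[F]_\rho\lesssim_\delta w^p\rho^{1/4}+w^{21/10},\qquad\rho_*\leq\rho\leq\delta^D .
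\end{equation}
Thus $\Vert F\Vert_\sigma\lesssim_\delta w^p$, and \eqref{inner} gains a power of $w$ for $\rho\leq x_1$.

For $\rho\geq x_1$, we use \eqref{outer} with $x_0=x_1/4$. It gives the required gain for $[F]_{0,R}$. On $[x_0,R]$ we have $|v^\circ_\lambda|\gtrsim x_0^Cw|x-\xi_\lambda|$ and $v^\circ_{-\lambda}\gtrsim w$. Since $v^+-v^\circ_\lambda$ vanishes at $\xi_\lambda$, it follows that $|v^\pm-v^\circ_{\pm\lambda}|\leq|v^\circ_{\pm\lambda}|/2$ there. Let $\phi$ be a cut-off function supported in $(x_0,R)$ and equal to $1$ on $[2x_0,R-\delta]$. Let $v_*$ be a smooth truncation of $v^\circ_{\pm\lambda}$, equal to it near $[x_0,R]$. We apply Lemma \ref{lem1}(iv), after normalization, to $v_*+\phi\,(v^\pm-v_*)$ and $v_*$. We get $[F]_\rho\lesssim_\delta x_1^{-C}w^{p+\gamma\theta_0}$ for $x_1\leq\rho\leq R-\delta$, which is enough if $c_1$ is small.
\end{proof}

\paragraph{Third step.} \emph{Effect of a gap.}

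After the gap, the carrier resumes from $\tau=1$, with $\bar s$ replaced with $\bar s+\ell$. We compute the corresponding increment of $q=Q-\bar Q$.

\begin{lemma}\label{lem7}
Assume \eqref{hypgap}. Let $\nu$ be a probability measure on $\Lambda$, and let $|Z_R|\leq w^{3+p}$. The datum in the gap can be chosen so that the increment of $q$ is $-Z'$, up to an error $O(w^7)$ in $\Vert\cdot\Vert_\sigma$, where $Z(R)=Z_R$, $\Vert Z'\Vert_\sigma\lesssim_\delta w^{3+p}$, and
\begin{equation}\label{eqZ}
Z'+\frac n{2x}Z=h^pw^{3+p}\int K_\lambda\,d\nu(\lambda)+b_0w^5x^{-\beta-3}+\textrm{a negligible term}.
\end{equation}
The constant $b_0$ depends only on $d$ and $p$.
\end{lemma}

\begin{proof}
Set $\omega=(\gamma\alpha+1)/(\alpha-1)$, so that $v_1=-h/\omega$ at $\tau=1$, by \eqref{v1}. The gap consists of four consecutive intervals, of lengths $w^3$, $w^3$, $\omega w^3$ and $\omega w^3$. Thus $\ell=2p\alpha w^3/(\alpha-1)$. We define
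$$
Z=\int_{s_g}^{s_g+\ell}(P+\bar Q)\,ds .
$$
Since $\partial_sQ=-P'$, the increment of $Q$ is $-Z'+\ell\bar Q'$. That of the carrier is $\bar Q(\cdot+\ell)-\bar Q=\ell\bar Q'+O(w^7)$. This gives the increment of $q$.

\emph{Choice of the datum.} On the first interval, let $\lambda(s)$ be a monotone function that maps the normalized Lebesgue measure to $\nu$. We impose $v=v^\circ_{\lambda(s)}$ at $x=\xi_{\lambda(s)}$, which is possible for the following reason. For $Q$ in the ball of radius $w^{1/2}$ of $C^0([\delta^D,R])$, the equation $P'=-N$ with this condition has a solution such that $|P|\lesssim_\delta w^{1/2}$, Lipschitz with respect to $Q$ and measurable in $s$. Then $\partial_sQ=N$ is a differential equation in that ball, which can be solved during the time $w^3$. We take its trace $P(s,Y)$ as the datum. By uniqueness for the Goursat problem in a rectangle, this local solution coincides with the one of Lemma \ref{lem2}.

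Let $\bar v_\pm$ be the functions of $y$ obtained by taking $\varsigma=\pm1$ in $\bar v$ at time $s_g$. On the last two intervals, we prescribe $P=2\bar v_+-\bar Q$, and then $P=2\bar v_--\bar Q$, at $y=Y$. Their contribution to $Z(R)$ is $-4hw^4R^{-\beta-1}+O(w^5)$. By Lemma \ref{lem3}, on these intervals we have $\Vert g(v)-g(\bar v_\pm)\Vert_\sigma\lesssim w^3/\rho_*=w^{21/10}$.

On the second interval, we prescribe $P(s+w^3,Y)=\mathrm{const}-P(s,Y)$, the constant being such that $Z(R)=Z_R$. At $x=R$, this gives
$$
v(s)+v(s+w^3)=2hwR^{-\beta-1}+O(w^p)=v^\circ_{\lambda(s)}+v^\circ_{-\lambda(s)}+O(w^p).
$$
Hence Lemma \ref{lem6} applies to the rays $s$ and $s+w^3$.

\emph{Equation for $Z$.} Let $\bar r=s_g+y$. We integrate the identity
$$
(P+\bar Q)'+\frac n{2r}(P+\bar Q)=\bar Q'+\frac n{2r}(Q+\bar Q)+g(v)
$$
over the gap, replacing $r$ with $\bar r$ and $Q$ with $\bar Q$. We obtain
$$
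Z'+\frac n{2\bar r}Z=\int_{s_g}^{s_g+2w^3}g(v)\,ds+\ell\Big(\bar Q'+\frac n{\bar r}\bar Q\Big)+\omega w^3\big(g(\bar v_+)+g(\bar v_-)\big)+O(w^{51/10})
$$
in $\Vert\cdot\Vert_\sigma$. The second and third terms are explicit series in $w/\bar r$. Their leading terms are $4p\alpha hw^4\bar r^{-\beta-2}$ and $4p\alpha\omega v_1w^4\bar r^{-\beta-2}$, which cancel. Their sum is therefore $b_0w^5x^{-\beta-3}+O(w^6)$. The first term is given by Lemma \ref{lem6}.

Since $\sigma-1>n/2$, integration from $x=R$ gives
\begin{equation}\label{lin}
\Vert Z\Vert_{\sigma-1}+\Vert Z'\Vert_\sigma\lesssim|Z(R)|+\Big\Vert Z'+\frac n{2\bar r}Z\Big\Vert_\sigma\lesssim_\delta w^{3+p}.
\end{equation}
Consequently, replacing $\bar r$ with $x$ in the equation produces a negligible term, and \eqref{eqZ} follows.
\end{proof}

\paragraph{Fourth step.} \emph{End of the proof.}

Let $\chi=\chi_0(x/\delta)$ be equal to $0$ for $x\leq\delta$ and to $1$ for $x\geq2\delta$. We define $Z_0$ and $\Phi$ by
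$$
Z_0(x)=\int_0^x\chi\,Q(s_0),\qquad Z_0'+\frac n{2x}Z_0=h^pw^{3+p}x^{-pn/2}\,\Phi(x^a).
$$
The function $\Phi$ vanishes on $[0,\delta^a]$. The cut-off, the weights and the change of variable cost only fixed powers of $\delta$. Hence $\Phi$ has an odd extension in $\XX$, supported in a fixed interval, and there exists $C_0>0$, depending only on $d$ and $p$, with the following properties. First, $|Z_0(R)|\lesssim\delta^{-C_0}\varepsilon$. Second, the even measure $\mu=c_p^{-1}\LL\Phi'$ has total variation $O(\delta^{D-C_0})$. Third, $\mu$ has a density $O(\delta^{D-C_0}(1+|\lambda|)^{-2-p})$ for $|\lambda|\leq\delta^{C_0}$ and for $|\lambda|\geq1/\delta$. We fix $D=C_0+1$.

The measure $\mu$ has zero mass on $\R$, and thus on $(0,+\infty)$. By \eqref{repr} and by oddness, $\Phi=g*\mu$, that is,
$$
Z_0'+\frac n{2x}Z_0=h^pw^{3+p}\int_0^{+\infty}K_\lambda\,d\mu(\lambda).
$$
We move the part of $\mu$ carried by $(0,+\infty)\setminus\Lambda$ to the point $\lambda=1$. By \eqref{Kbound}, this changes the right-hand side by $O(w^{3+p}\delta^{D+1})=O(\delta\varepsilon)$ in $\Vert\cdot\Vert_\sigma$. The new measure on $\Lambda$ has zero mass and a small total variation. It can therefore be written as $\nu_1-\nu_2$, where $\nu_1$ and $\nu_2$ are probability measures on $\Lambda$.

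We now run the carrier from $s_0$, with the gap associated with $\nu_1$ and $Z_R=Z_0(R)$. Then we run it a second time with all signs reversed, with the gap associated with $\nu_2$ and $Z_R=0$. This is allowed since \eqref{S} is odd. By Lemmas \ref{lem5} and \ref{lem7}, we have $\Vert q\Vert_\sigma\lesssim_\delta w^{3+p}$ outside of the gaps. Thus \eqref{hypgap} holds both times, and the increments of $q$ outside of the gaps are negligible. At the final time $s_1=s_0+64w+2\ell$ the carrier vanishes, and
$$
Q(s_1)=Q(s_0)-(Z_1-Z_2)'+\textrm{a negligible term},
$$
where $Z_i$ satisfies \eqref{eqZ} with $\nu=\nu_i$. In the difference, the terms containing $b_0$ cancel. Hence $U=Z_1-Z_2-Z_0$ vanishes at $R$, and $U'+\frac n{2x}U$ is the sum of a negligible term and of a term $O(\delta\varepsilon)$. Integrating from $R$ as in \eqref{lin}, we see that $U'$ is such a sum too. It follows that
$$
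Q(s_1)=(1-\chi)Q(s_0)+O(\delta\varepsilon)+\textrm{a negligible term}.
$$
Since $\sigma=\sigma_0+1/4$, we have $\Vert(1-\chi)Q(s_0)\Vert_\sigma\lesssim\delta^{1/4}\varepsilon$.

Finally, we return to shells in the variable $r$. Those of radius $\rho\geq8\rho_*$ are covered by the estimates above. For the others, \eqref{univ} gives $\rho^\sigma[Q]_\rho\lesssim\rho_*^{23/4}\leq w^{51/10}$. Altogether, if $\vartheta$ is small enough,
$$
\Vert Q(s_1)\Vert_{\sigma,Y-\delta}\lesssim\delta^{1/4}\varepsilon+\delta^{-C}w^{3+p+c}\lesssim\delta^{1/4}\varepsilon .
$$
As $\delta$ and $w$ are fixed positive powers of $\varepsilon$, Theorem \ref{thm2} follows.

\section{Conclusion and perspectives}\label{sec4}
Under \eqref{H}, no positive lower bound holds for the energy of all nonzero weak solutions of \eqref{main}, whatever the domain. Several questions are left open by the construction.

\paragraph{Low dimensions and smooth dampings.}
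Absorption at the focus requires only $\alpha>0$, and we do not expect \eqref{H} to be sharp. Our proof needs $\alpha>p+1$ already in Lemma \ref{lem2}, and it relies on the finite smoothness of $g$ at $0$. It says nothing about the cubic damping, nor about dimensions two and three.

\paragraph{Regular initial data.}
Our initial data have bounded first derivatives, but they oscillate faster and faster near the outer edge of the shell. For $(d-2)(p-1)<4$ some roughness is necessary, since nonzero solutions with data in $D(-\triangle)\times H^1_0(\Omega)$ satisfy a polynomial lower bound (see \cite[Section 4]{Haraux}). We do not know whether such solutions can decay faster than $t^{-2/(p-1)}$.

\paragraph{Dampings with linear growth at infinity.}
If $|g(v)|\leq C|v|$, then $E_u'\geq-2CE_u$ and extinction is impossible. The dampings of \cite{APT} grow linearly at infinity, and they are not covered by Theorem \ref{thm1}. For those that behave like $|v|^{p-1}v$ near $0$, our method does not decide whether some nonzero solution has $E_u(t)=o(t^{-2/(p-1)})$.

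\end{document}
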